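# ODD CLASSES AND SEMISIMPLE QUANTUM COHOMOLOGY OF ORBIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all projective orbifold surfaces with generically semisimple quantum cohomology: *they are those whose coarse space and branch curves are rational.* This proves the first part of Dubrovin's conjecture for all log del Pezzo surfaces.

In dimension three, we prove that *an orbifold with rational coarse space is generically semisimple iff it has no odd orbifold cohomology and its branch divisors are rational.* In every dimension, semisimplicity passes from a resolution of isolated quotient singularities to the orbifold.

The proofs rest on a linear relation between the fixed components of a $\mathbf C^*$–action. It counts those nilpotents of quantum cohomology that odd classes do not account for.

## §0. Introduction

**0.1. The problem and the results.** Dubrovin [Du] conjectured that the quantum cohomology of a Fano manifold is generically semisimple exactly when its derived category has a full exceptional collection. For smooth surfaces the quantum side is understood: the semisimple ones are the rational ones ([BaMa], [Ba], [HeMaTe]). For smooth Fano threefolds see [Ci].

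For orbifolds, semisimplicity is known for orbifold projective lines [Ke] and for toric stacks [CCIT2]. Recently Gomez Saltachin [GS] proved it for further surfaces with quotient singularities, including toric surfaces blown up at smooth points. Other cases are reduced there to certain rigid starting surfaces, for which the question is left open ([GS], Question 1.8).

We solve the problem for all orbifold surfaces, with arbitrary stabilizers and no assumption on the canonical class. We also solve it for all orbifold threefolds with rational coarse space. Both results are contained in Theorem 2.3. Theorem 2.4 treats isolated stacky points in any dimension, and 2.5 gives the consequences for Dubrovin's conjecture.

Hertling, Manin and Teleman showed that odd classes force nilpotents in the even quantum cohomology ([HeMaTe], Proposition 1.2). In §1 we measure the remaining nilpotents by an integer $\nu\ge0$, and compute its change under blowups and root constructions. In §2 we use these operations to pass from an orbifold to a manifold.

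**0.2. Related methods.** For manifolds, much finer decomposition theorems are due to Iritani [Ir2] for blowups and to Iritani–Koto [IrKo] for projective bundles. We borrow from them the combination of an auxiliary $\mathbf C^*$–space, shift operators and quantum Riemann–Roch. Since we need only one integer, a determinant replaces their Fourier transforms. The use of local factors of quantum cohomology in birational geometry is due to Katzarkov–Kontsevich–Pantev–Yu [KKPY].

## §1. Nilpotents and $\mathbf C^*$–actions

**1.1. Notation.** A *stack* will mean a smooth proper Deligne–Mumford quotient stack over $\mathbf C$ with projective coarse space. An *orbifold* is a connected stack with trivial generic stabilizer.

For a stack $\mathcal X$ with inertia stack $I\mathcal X$, put
$$H=H^*(I\mathcal X,\mathbf C)=H^{ev}\oplus H^{odd}.$$
Parity refers to the degree on $I\mathcal X$, without the age shift. The big quantum product $\circ$ of [AGV] at $\tau\in H^{ev}$ is a formal series in the coordinates $\tau^a$ and the Novikov monomials $Q^\beta$, where $\beta$ is a rational homology class.

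Let $K$ be an algebraic closure of the fraction field of this ring of series. Then $A=H^{ev}\otimes K$ is a commutative algebra acting on $H^{odd}\otimes K$. We call $\mathcal X$ *semisimple* if $A$ is reduced.

Decompose $A$ into local factors. Call a factor *hidden* if it is not reduced and annihilates $H^{odd}\otimes K$. Put
$$\nu(\mathcal X):=\text{the sum of the dimensions of the hidden factors.}$$
This definition applies to any finite commutative algebra with a module, over a field of characteristic zero. The number $\nu$ is unchanged by field extensions. The sum of the idempotents of the hidden factors is Galois invariant, so it is defined over the original field.

We may replace $Q^\beta$ by $q^{\deg\beta}$, where $\deg$ is the degree for a sufficiently divisible ample class. Indeed, by the divisor equation the structure constants are series in the $Q^\beta e^{\tau_2\cdot\beta}$ and the remaining coordinates, where $\tau_2$ is the untwisted $H^2$–component of $\tau$. On such series the substitution is injective, because each degree contains finitely many effective classes and their exponentials are linearly independent. The same holds for the twisted theories used below.

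**1.2. Proposition.** *A stack is semisimple iff $H^{odd}=0$ and $\nu=0$.*

**Proof.** If $H^{odd}=0$, every non–reduced factor is hidden. If $H^{odd}\neq0$, we use the argument of [HeMaTe]. Take odd classes with Poincaré pairing $(\alpha,\beta)=1$. Then $(\alpha\circ\beta,1)=1$, so $\alpha\circ\beta\ne0$. Its square vanishes by supercommutativity. ∎

Now let $T=\mathbf C^*$ act on a stack $\mathcal W$. We say that disjoint connected smooth closed substacks $\mathcal F_j$ are its *fixed components* if the action on each of them is trivialized, the weights on their normal bundles $N_j$ are non–zero, and the coarse space has no other fixed points. Let $c_j$ be the sum of the weights on a fibre of $N_j$.

**1.3. Theorem.** *In this situation,*
$$\sum_j c_j\,\nu(\mathcal F_j)=0. \tag{1.1}$$

The proof occupies 1.4–1.8.

**1.4. Comparing quantum products.** In an ordinary, twisted or equivariant theory, define the operator $M=M(\tau,z)$ by
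$$(M\alpha,\gamma)=(\alpha,\gamma)+\sum_{n,\beta}\frac{Q^\beta}{n!}\Big\langle\alpha,\tau,\dots,\tau,\frac{\gamma}{z-\psi}\Big\rangle_{0,n+2,\beta}.$$
Let $C_a$ be quantum multiplication by the basis vector with coordinate $\tau^a$. Then
$$z\partial_aM=MC_a,\qquad M(\tau,-z)^*M(\tau,z)=1,\qquad M\equiv1\ \mathrm{mod}\,(Q,\tau). \tag{1.2}$$
Givental's cone is the graph of the differential of the genus zero descendant potential. After the customary change $z\mapsto-z$, its tangent spaces are precisely the spaces $M(\sigma,z)H[[z]]$ ([Gi]; for stacks, [Ts]).

Suppose that two theories are related by
$$M'(\tau,z)=\Delta\, M(\sigma(\tau),z)\,R(\tau,z). \tag{1.3}$$
Here $\Delta$ is invertible and independent of $\tau$, $\sigma$ is an invertible formal change of variables, and $R=R_0+R_1z+\cdots$ is even and invertible. Differentiating (1.3), cancelling $\Delta M$ and putting $z=0$, we get
$$R_0C'_aR_0^{-1}=\sum_b\frac{\partial\sigma^b}{\partial\tau^a}\,C_b(\sigma).$$
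Thus $R_0$ identifies the two algebras, together with their actions on even and odd cohomology. In particular, they have the same $\nu$.

**1.5. Lemma.** *The theory of $\mathcal F_j$ twisted by the inverse equivariant Euler class of $N_j$ has the same $\nu$ as the untwisted theory.*

**Proof.** Let $\lambda$ be the equivariant parameter. On a virtual bundle of weight $w\ne0$, the inverse Euler class is
$$(w\lambda)^{-\mathrm{rk}}\,\exp\Big(\sum_{k\ge1}(-1)^k(k-1)!\,(w\lambda)^{-k}\,\mathrm{ch}_k\Big).$$
It is applied to the index bundles of the weight summands of $N_j$.

The rank of such an index bundle is the rank of the summand, plus its degree, minus the sum of its ages at the markings. Hence the first factor only rescales the Novikov monomials and the sectors of $H$ by rational powers of $w\lambda$. This does not affect $\nu$.

For the second factor, work over $\mathbf C[[\lambda^{-1}]]$. Tseng's quantum Riemann–Roch theorem [Ts] says that the twisted cone is the image of the untwisted one under an even $z$–linear operator $\Delta$, independent of $\tau$, with $\Delta\equiv1$ mod $\lambda^{-1}$. Comparing tangent spaces gives (1.3), with $\sigma\equiv\tau$ and $R\equiv1$ mod $\lambda^{-1}$. ∎

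We turn to the equivariant theory of $\mathcal W$. Fix a homogeneous basis of the free $\mathbf C[\lambda]$–module $H^*_T(I\mathcal W)$, and use a single Novikov variable $q$. Put
$$\Lambda=\mathbf C[\lambda][[q,\tau]]\ \subset\ \Lambda'=\mathbf C(\lambda)[[q,\tau]].$$
The structure constants lie in $\Lambda$. Over $\mathbf C(\lambda)$, restriction identifies $H^*_T(I\mathcal W)$ with $\bigoplus_jH^*(I\mathcal F_j)$.

Let $M(\lambda)$ denote the operator of 1.4 for $\mathcal W$, followed by this restriction. Its coefficients are rational in $\lambda,z$, and we expand them at $z=0$. Let $M_j$ be the operator of the twisted theory of $\mathcal F_j$.

The next two lemmas follow from virtual localization ([GrPa], [ChKiLi]). The first argument is that of [Br] and [CCIT1], and the second is that of [Ir1], Theorem 3.14. We give them in the form needed for stacks.

**1.6. Lemma.** *We have*
$$M(\lambda)=\Big(\bigoplus_jM_j(\sigma_j,z)\Big)R(\lambda), \tag{1.4}$$
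*where $R(\lambda)$ is even and invertible over $\Lambda'[[z]]$, and $\sigma=(\sigma_j)$ is congruent modulo $q$ to the restriction of $\tau$.*

**Proof.** Localize the component along $I\mathcal F_j$ of the function $J=zM(\lambda)1$. The contributing fixed maps send the marking that carries $1/(z-\psi)$ to $\mathcal F_j$. They are of two kinds.

In the first kind, the marking lies on a component that covers the closure of a non–trivial orbit. Then $\psi$ has non–zero weight, so the contribution is a power series in $z$, divisible by $q$. Denote by $t_j(-z)$ the sum of these contributions and of $\tau|_{I\mathcal F_j}$.

In the second kind, the marking lies on a maximal connected subcurve mapping to $\mathcal F_j$. Cut the nodes that join this subcurve to the rest. Each piece cut off is a map of the first kind, and the factor that smooths the node substitutes $-\psi$ for $z$ in its contribution. The subcurve contributes its virtual class, twisted by the inverse Euler class of $N_j$. Therefore
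$$J|_{I\mathcal F_j}=z+t_j(-z)+\sum_{n,\beta,a}\frac{q^{\deg\beta}}{n!}\Big\langle t_j(\psi),\dots,t_j(\psi),\frac{\phi_a}{z-\psi}\Big\rangle^{tw}_{0,n+1,\beta}\phi^a ,$$
where $\phi_a,\phi^a$ are dual bases for the twisted pairing.

This says that $J$ lies on the product of the twisted cones. The computation allows odd components of $\tau$, which we set to zero after differentiating. The derivatives of $J$ are the columns of $M(\lambda)$, and they lie in the tangent space at $J$. This gives (1.4).

Modulo $q$ we have $t_j=\tau|_{I\mathcal F_j}$. Hence $\sigma$ and $R$ both reduce to the restriction map, and are invertible. ∎

**1.7. Lemma.** *There are integers $d_j\geq 0$ and even operators $D_j$ on $H^*(I\mathcal F_j)\otimes\mathbf C(\lambda,z)$ with the following properties.*

*(i) $D_j$ is regular at $z=0$, and each eigenvalue of $D_j|_{z=0}$ is a non–zero constant times $\lambda^{-c_j}$.*

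*(ii) With $\lambda'=\lambda\pm z$, for a fixed choice of the sign, the matrix*
$$S=M(\lambda')^{-1}\Big(\bigoplus_jq^{d_j}D_j\Big)M(\lambda) \tag{1.5}$$
*has entries in $\mathbf C[\lambda,z][[q,\tau]]$.*

**Proof.** Let $\mathcal E=(\mathcal W\times(\mathbf C^2\setminus0))/\mathbf C^*\to\mathbf P^1$ be the bundle with fibre $\mathcal W$ associated with the action. Normalize it so that a normal line of weight $w$ has degree $w$ along the corresponding constant section. Extend the ample class of $\mathcal W$ to an ample class of $\mathcal E$.

The torus $T\times\mathbf C^*$ acts on $\mathcal E$, the second factor rotating the base with parameter $z$. On the fibres over $0$ and $\infty$ it acts through $T$, with parameters $\lambda$ and $\lambda'$. The class $\tau$ pulls back to an equivariant class $\hat\tau$ on $I\mathcal E$. Define $S$ by
$$(S\alpha,\gamma)=\sum_{n,\beta}\frac{q^{\deg\beta}}{n!}\langle i_{0*}\alpha,\ i_{\infty*}\gamma,\ \hat\tau,\dots,\hat\tau\rangle^{\mathcal E}_{0,n+2,\beta},$$
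where $\beta$ runs over the classes of degree one over $\mathbf P^1$. The moduli stacks are proper and the equivariant pairing is unimodular. So the entries of $S$ lie in $\mathbf C[\lambda,z][[q,\tau]]$.

A fixed map consists of a horizontal component and trees in the two special fibres. The horizontal component is constant in the coarse space of some $\mathcal F_j$; let $d_j$ be its degree. It may have orbifold points over $0$ and $\infty$, with monodromies $g$ and $g^{-1}$. Hence the horizontal components are parametrized by $I\mathcal F_j$, up to finite automorphism groups.

The trees over $0$ sum to $M(\lambda)$. Those over $\infty$ sum to the adjoint of $M(\lambda')$ at $-z$, which is $M(\lambda')^{-1}$ by (1.2). This gives (1.5). On the sector of $g$, the operator $D_j$ is a non–zero constant times cup product with
$$e(N_j^g)\big/e\big(R\Gamma(N_j)\big).$$
Here $N_j^g$ is the $g$–invariant part, and $R\Gamma$ is taken along the horizontal component.

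Consider a normal line of weight $w$ on which $g$ acts by a scalar. Its Euler characteristic along that component is $w+1$ if the scalar is $1$. Otherwise its two ages add up to $1$, and the Euler characteristic is $w$. All weights in its cohomology have the form $w\lambda+az$ with $a\in\mathbf Q$. In both cases, at $z=0$ the line contributes $(w\lambda)^{-w}$ to $D_j$, modulo nilpotents. This proves (i). ∎

**1.8. Proof of Theorem 1.3.** From (1.2) and (1.5) we get
$$z\partial_aS=S\,C_a(\lambda)-C_a(\lambda')\,S.$$
So $S_0=S|_{z=0}$ commutes with the equivariant quantum product.

Let $P$ be the sum of the idempotents of the hidden factors of this product. It is defined over the fraction field of $\Lambda$. Put
$$\Theta=\det\big(S_0\ \big|\ PH^{ev}\big).$$
This is a product of eigenvalues of a matrix over $\Lambda$, so it is integral over $\Lambda$. As $\Lambda$ is normal, $\Theta\in\Lambda$.

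We now compute $\Theta$ over $\Lambda'$. By 1.4 and Lemma 1.6, $R_0$ identifies the equivariant algebra with the product of the twisted algebras of the $\mathcal F_j$. Thus $P$ becomes $\bigoplus P_j$. By Lemma 1.5, $P_j$ has rank $\nu_j=\nu(\mathcal F_j)$ on even cohomology.

By (1.4) and (1.5), the matrix $R(\lambda')SR(\lambda)^{-1}$ is block diagonal. It is a power series in $z$, and its $j$–th block is $q^{d_j}$ times a matrix congruent to $D_j$ modulo $(q,\tau)$. At $z=0$ we obtain
$$R_0S_0R_0^{-1}=\bigoplus_jq^{d_j}S_j,\qquad S_j\equiv D_j|_{z=0}\ \ \mathrm{mod}\,(q,\tau).$$
The characteristic polynomial of $S_j$ on the even part of the image of $P_j$ is a monic factor of its full characteristic polynomial. So it has coefficients in the normal ring $\Lambda'$. By Lemma 1.7(i), all roots of its reduction are non–zero multiples of $\lambda^{-c_j}$. Hence, for some constant $a\neq0$,
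$$\Theta=q^{\sum d_j\nu_j}\Big(a\,\lambda^{-\sum c_j\nu_j}+O(q,\tau)\Big).$$
The coefficients of $\Theta$ are polynomials in $\lambda$, so $\sum c_j\nu_j\le0$. The inverse action gives the opposite inequality. ∎

**1.9. Corollary.** *Let $\mathcal X$ be a stack.*

*(a) If $N$ is a vector bundle of rank $c$ on $\mathcal X$, then $\nu(\mathbf P(N))=c\,\nu(\mathcal X)$.*

*(b) If $\mathcal G$ is the gerbe of $r$–th roots of a line bundle $L$ on $\mathcal X$, then $\nu(\mathcal G)=r\,\nu(\mathcal X)$.*

*(c) If $\mathcal Z\subset\mathcal X$ is smooth of codimension $c$, then $\nu(\mathrm{Bl}_{\mathcal Z}\mathcal X)=\nu(\mathcal X)+(c-1)\,\nu(\mathcal Z)$.*

*(d) If $\mathcal X_r$ is the $r$–th root stack along a smooth divisor $\mathcal D$, then $\nu(\mathcal X_r)=\nu(\mathcal X)+(r-1)\,\nu(\mathcal D)$.*

**Proof.** In each case we exhibit a stack $\mathcal W$ and apply (1.1).

(a) Take $\mathbf P(N\oplus\mathcal O)$, with $T$ scaling $N$. The fixed components are $\mathcal X$ and $\mathbf P(N)$, with weight sums $c$ and $-1$.

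(b) Take the $r$–th root stack of $\mathbf P(L\oplus\mathcal O)$ along the zero section, with $T$ scaling $L$ with weight $r$. The fixed components are $\mathcal G$ and $\mathcal X$, with weights $1$ and $-r$.

(c) Take the blowup of $\mathcal X\times\mathbf P^1$ along $\mathcal Z\times0$, with $T$ rotating $\mathbf P^1$. The fixed components are $\mathcal X\times\infty$, the strict transform $\mathrm{Bl}_{\mathcal Z}\mathcal X$ of $\mathcal X\times0$, and a copy of $\mathcal Z$ in the exceptional divisor. Their weight sums are $-1$, $1$ and $1-c$.

(d) Take the space of (c) for $\mathcal Z=\mathcal D$, multiply all weights by $r$, and extract the $r$–th root of the exceptional divisor. The fixed components are now $\mathcal X$, $\mathcal X_r$, and a gerbe of $r$–th roots of a line bundle on $\mathcal D$. Their weight sums are $-r$, $r$ and $1-r$. It remains to use (b). ∎

## §2. Semisimple orbifolds and Dubrovin's conjecture

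**2.1. From orbifolds to manifolds.** Let $\mathcal X$ be an orbifold with coarse space $X$. Its *branch divisors* are the prime divisors $D_i\subset X$ along which the generic stabilizer has order $r_i>1$.

An *elementary modification* is a blowup along a smooth centre or a root construction along a smooth divisor. We use the following fact.

*There is a sequence of elementary modifications $\mathcal X'\to\mathcal X$, with centres over the stacky locus, such that $\mathcal X'$ is an iterated root stack of a projective manifold along the components of a simple normal crossing divisor.*

For abelian stabilizers this is Bergh's functorial destackification theorem [Be]. The general case reduces to it as in [ReYo]. After blowups along smooth centres over the stacky locus, this locus is contained in a simple normal crossing divisor. A stabilizer then acts by characters on the normal lines of the branches through its point. The fixed locus of an element in the common kernel of these characters is not contained in the divisor, so that element is trivial. Hence the stabilizers are abelian.

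We also need some values of $\nu$ on manifolds. A point and $\mathbf P^1$ are semisimple. For a curve of positive genus, $A$ is local and $H^{odd}\ne0$. Thus $\nu$ vanishes on points and on all curves.

By weak factorization [AKMW] and 1.9(c), $\nu$ is therefore a birational invariant of projective manifolds of dimension $\le3$. For a singular variety $V$ of dimension $\le 3$, we write $\nu(V)$ for its value on a resolution. By 1.9(a), it vanishes on rational varieties and on uniruled surfaces.

Finally, *a smooth semisimple surface is rational.* Indeed, $b_1=0$ by Proposition 1.2. If the surface were not uniruled, all genus zero invariants of non–zero degree with a point insertion would vanish, and the point class would have square zero.

**2.2. Proposition.** *For an orbifold of dimension $n\le3$,*
$$\nu(\mathcal X)=\nu(X)+\sum_i(r_i-1)\,\nu(D_i). \tag{2.1}$$
*In particular, $\nu(\mathcal X)=\nu(X)$ if $n\le2$.*

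**Proof.** We use induction on $n$, the case $n=0$ being trivial.

First, let $\mathcal D$ be a connected smooth divisor in an $n$–dimensional orbifold, with coarse space $D$. Its generic stabilizer acts faithfully on the normal bundle $N$, and is thereby identified with some $\mu_r$. The bundle $N^{\otimes r}$ descends to the rigidification of $\mathcal D$ by $\mu_r$, which is an orbifold of dimension $n-1$. The stack $\mathcal D$ is the gerbe of $r$–th roots of the descended bundle. By 1.9(b) and induction,
$$\nu(\mathcal D)=r\,\nu(D). \tag{2.2}$$

Now take the $m$–th root along $\mathcal D$. By 1.9(d) and (2.2), the left hand side of (2.1) grows by $(m-1)r\,\nu(D)$. So does the right hand side, since $r$ is replaced by $mr$.

Next, blow up a connected smooth centre $\mathcal Z$ of codimension $c\ge2$. The coarse space $E$ of the exceptional divisor is uniruled of dimension $\le2$, so $\nu(E)=0$. By 1.9(a) and (2.2), $c\,\nu(\mathcal Z)=0$. Hence the left hand side does not change. The right hand side does not change either, because the only possible new branch divisor is $E$.

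Thus the difference of the two sides is invariant under elementary modifications. It vanishes for manifolds, and we conclude by 2.1. ∎

**2.3. Theorem.** *(i) A two–dimensional orbifold is semisimple iff its coarse space is rational and all its branch curves have geometric genus zero.*

*(ii) A three–dimensional orbifold is semisimple iff $H^{odd}(I\mathcal X)=0$, all its branch divisors are rational, and $\nu(X)=0$. The last condition holds whenever $X$ is rational.*

**Proof.** The rational cohomology of $I\mathcal X$ is that of its coarse space. The components of this space of dimension $\ge n-1$ are $X$ and $r_i-1$ copies of the normalization of each $D_i$. They have quotient singularities, so they satisfy Poincaré duality over $\mathbf Q$ and have the same $b_1$ as their resolutions.

(i) Let $Y$ be a resolution of $X$. The remaining sectors are points. Hence $H^{odd}(I\mathcal X)=0$ iff $b_1(Y)=0$ and all $D_i$ have geometric genus zero. By Proposition 2.2, $\nu(\mathcal X)=\nu(Y)$.

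Proposition 1.2 now shows that $\mathcal X$ is semisimple iff $Y$ is semisimple and all $D_i$ have geometric genus zero. By 2.1, $Y$ is semisimple iff it is rational.

(ii) By Proposition 1.2 we may assume that $H^{odd}(I\mathcal X)=0$, and must decide when $\nu(\mathcal X)=0$. All terms in (2.1) are non–negative, so this happens iff $\nu(X)$ and all $\nu(D_i)$ vanish.

A resolution of $D_i$ has no odd cohomology. Therefore $\nu(D_i)=0$ iff this resolution is semisimple, that is, iff $D_i$ is rational. ∎

In higher dimensions the centres of the modifications may have $\nu\ne0$. For isolated stacky points, their total contribution still has a definite sign.

**2.4. Theorem.** *Let $\mathcal X$ be an orbifold of any dimension with finitely many stacky points. Assume that $X$ has a semisimple projective resolution $Y\to X$ that is an isomorphism away from these points. Then $\mathcal X$ is semisimple.*

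**Proof.** The twisted sectors are zero–dimensional, and $H^*(X,\mathbf Q)$ injects into $H^*(Y,\mathbf Q)$. Hence $H^{odd}(I\mathcal X)=0$. It suffices to prove that $\nu(\mathcal X)\le\nu(Y)$.

By 2.1 and weak factorization, $\mathcal X$ is joined to $Y$ by a chain of elementary modifications and their inverses. All coarse spaces in the chain are projective over $X$, and all centres lie over the stacky points. By 1.9,
$$\nu(Y)-\nu(\mathcal X)=\sum_xn_x,$$
where $n_x$ is the signed sum of the contributions of the centres over $x$.

Let $G$ be the stabilizer of $x$ and $V$ its tangent representation. The stack $\mathcal P=[\mathbf P(V\oplus\mathbf C)/G]$ is a projective bundle over $BG$. The quantum cohomology of $BG$ at $\tau=0$ is the centre of $\mathbf C[G]$, which is semisimple. Hence $\nu(\mathcal P)=0$ by 1.9(a).

The pointed stacks $(\mathcal X,x)$ and $(\mathcal P,0)$ have a common étale neighbourhood with the same stabilizer. Our modifications are locally trivial away from $x$, so we can glue them into $\mathcal P$ at $0$, with the same centres. The new coarse spaces are projective: since $X$ is $\mathbf Q$–factorial, relatively ample divisors can be chosen with exceptional support.

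The last stack $\mathcal P'$ of the new chain satisfies $\nu(\mathcal P')=\nu(\mathcal P)+n_x=n_x$. Therefore $n_x\ge0$. ∎

**2.5. Exceptional collections and examples.** Let $X$ be a projective surface with quotient singularities. Its *canonical stack* $\mathcal X$ is the orbifold with coarse space $X$ and no branch curves.

Ishii and Ueda [IsUe] proved that $D^b(\mathcal X)$ has a semi–orthogonal decomposition into an exceptional collection and $D^b(Y)$, where $Y$ is the minimal resolution.

**2.5.1. Corollary.** *If $\mathcal X$ is semisimple, then $D^b(\mathcal X)$ has a full exceptional collection. The converse holds if $X$ is uniruled. For every log del Pezzo surface both properties hold.*

**Proof.** If $\mathcal X$ is semisimple, then $Y$ is rational by Theorem 2.3. So $Y$ has a full exceptional collection by [Or], and so does $\mathcal X$.

Conversely, such a collection forces the Hochschild homology of $\mathcal X$ to lie in degree zero. The same then holds for its summand $HH_*(Y)$, so $H^1(\mathcal O_Y)=0$. A uniruled surface with this property is rational, and Theorem 2.3 applies.

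Finally, log del Pezzo surfaces are rational. ∎

This concerns only the first part of Dubrovin's conjecture. We make no claim about Stokes matrices, or about the converse for non–uniruled surfaces.

Theorem 2.3(i) also applies far from the Fano range. For example, Lee and Park [LePa] obtain surfaces of general type as $\mathbf Q$–Gorenstein smoothings of rational surfaces with quotient singularities. The canonical stack of the central fibre is semisimple, whereas the nearby fibres are not.

In dimension three, Theorem 2.3(ii) shows that the canonical stack of a rational threefold with isolated quotient singularities is semisimple iff $b_3=0$. This covers all rational Fano threefolds with terminal quotient singularities.

Our argument does not show that rationality is necessary in dimension three.

**2.6. Problem.** *Is the coarse space of every semisimple three–dimensional orbifold rational?*

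By 1.9(a) and (b), the orbifold $[\mathbf P^3/G]$ has $\nu=0$ for every finite $G\subset PGL_4(\mathbf C)$. It has no odd cohomology, so it is semisimple. A positive answer would therefore imply that all quotients $\mathbf P^3/G$ are rational.
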